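\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The singular Sphere Covering Inequality without isoperimetry]
{The singular Sphere Covering Inequality: \\ a proof without isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the singular Sphere Covering Inequality of Bartolucci, Gui, Jevnikar and Moradifam, including its equality case. The inequality comes from an exact identity, obtained by integrating $\Delta\ln P$ for one explicit function $P$. No isoperimetric inequality, rearrangement or co-area formula is used. We also show that the original statement fails for domains with holes, and that it holds once the holes are filled in.
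\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth, bounded, simply-connected domain. This note is about pairs of solutions of Liouville-type equations,
\begin{equation}\label{eq}
\Delta u_i+h\,e^{u_i}=f_i\quad\text{in }\Omega,\qquad h=e^H,\quad i=1,2.
\end{equation}
Such equations describe conformal metrics with conical points and mean field limits of vortex systems. Many uniqueness and symmetry theorems for them rest on a lower bound for the combined mass of two solutions that agree on the boundary of a region.

\subsection{The singular Sphere Covering Inequality}
The basic bound is due to Gui and Moradifam.

\begin{thmA}[\cite{GM}]
Let $u_1,u_2\in C^2(\ov\Omega)$ solve \eqref{eq} with $h\equiv1$ and $f_2\ge f_1\ge0$. If $u_2\ge u_1$, $u_2\not\equiv u_1$ in $\Omega$ and $u_2=u_1$ on $\p\Omega$, then $\int_\Omega(e^{u_1}+e^{u_2})\,dx\ge8\pi$.
\end{thmA}

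Bartolucci, Gui, Jevnikar and Moradifam \cite{BGJM} extended this to singular and superharmonic weights. In their setting $H\in L^1_{\rm loc}(\Omega)$, and $-\Delta H-f_1$ is a finite signed measure, with Jordan decomposition
$$
-\Delta H-f_1=\mu_+-\mu_- .
$$
For a smooth subdomain $\omega\subseteq\Omega$, let $\wt\omega\subseteq\Omega$ be the simply-connected domain enclosed by the outer boundary curve of $\omega$, and put
$$
\alpha(\omega)=\frac{\mu_+(\wt\omega)}{4\pi}.
$$
We write $B$ for the unit disk in $\mathbb C=\R^2$. The model solutions are
$$
U_{\lambda,\alpha}(z)=2\ln\frac{\lambda(1-\alpha)}{1+\frac{\lambda^2}{8}|z|^{2(1-\alpha)}},\qquad \lambda>0,\ \alpha<1,
$$
for which $-\Delta U_{\lambda,\alpha}=|z|^{-2\alpha}e^{U_{\lambda,\alpha}}$.

\begin{thm}\label{main}
Let $q>1$, and let $u_1,u_2\in W^{2,q}(\Omega)\subset C(\ov\Omega)$ solve \eqref{eq}, where $f_1,f_2\in L^q(\Omega)$ and $f_2\ge f_1$. Let $\omega\subseteq\Omega$ be a smooth subdomain with $\alpha=\alpha(\omega)<1$ and
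$$
u_2\ge u_1,\quad u_2\not\equiv u_1\quad\text{in }\omega,\qquad u_2=u_1\quad\text{on }\p\omega .
$$
Then
\begin{equation}\label{ineq}
\int_{\wt\omega}\bigl(he^{u_1}+he^{u_2}\bigr)\,dx\ge8\pi(1-\alpha).
\end{equation}
Equality holds if and only if $\omega=\wt\omega$, $f_1=f_2$ in $\omega$, and there are a conformal map $\Phi$ of $B$ onto $\omega$ and numbers $\lambda_2>\lambda_1>0$ such that
\begin{equation}\label{model}
|\Phi'|^2\,(he^{u_i})\circ\Phi=|z|^{-2\alpha}e^{U_{\lambda_i,\alpha}}\quad\text{in }B,\qquad
-\Delta H-f_1=4\pi\alpha\,\delta_{\Phi(0)}\quad\text{in }\omega .
\end{equation}
\end{thm}

\begin{rem}\label{holes}
For simply-connected $\omega$ this is the main theorem of \cite{BGJM}. The local $W^{2,s}$ regularity, $s>2$, which is assumed there is not needed.

For $\omega$ with holes, the statement in \cite{BGJM} (arXiv version of February 2018) has $\int_\omega$ in place of $\int_{\wt\omega}$. \emph{That statement is false}, even for $h\equiv1$ and $\alpha=0$; see Section~\ref{sec:holes}. Filling the holes costs nothing when the inequality is summed over domains lying in disjoint simply-connected regions, which is how it is applied in \cite{BGJM}. A different repair is to keep $\int_\omega$ and add the hypothesis $\int_\Omega he^{u_1}\le8\pi(1-\alpha(\Omega))$, as in \cite[Proposition 3.1]{GHM}. We do not treat that variant.
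\end{rem}

\subsection{Earlier proofs and the present one}
The proofs in \cite{GM,BGJM} combine the Alexandrov--Bol isoperimetric inequality with a rearrangement with respect to two measures. Gui, Hang and Moradifam \cite{GHM} replaced the rearrangement by a short differential inequality along the level sets of $u_2-u_1$. Theirs is the simplest earlier proof we know, and it still takes the isoperimetric inequality as its input. For Theorem~\ref{main} this input is the singular Alexandrov--Bol inequality with its equality case, due to Bartolucci and Castorina \cite{BC}. That result relies in turn on Huber's inequality, on Sard's theorem for Sobolev functions, and on the regularity of a further weighted rearrangement.

Our proof uses none of these. For smooth data and $f_1=f_2$, the divergence theorem gives an exact formula for the combined mass (Proposition~\ref{identity}). To reach the general case we keep $u_2$, rather than $u_1$, as the reference. The difference $u_2-u_1$ is then a subsolution of an equation with a bounded concave nonlinearity, and it survives smoothing of the data by monotone iteration. Apart from basic facts on Sobolev and harmonic functions, we use only the Riemann mapping theorem for smooth domains and linear elliptic theory.

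The computation belongs to the $P$-function method, which goes back to Obata, Payne and Weinberger. Our $P$ is, up to constants, the usual auxiliary function for Liouville equations on surfaces; see Wang \cite{W} and, recently, \cite[Section 2]{CGMZ}. Subharmonicity of $\ln P$ has been used to classify entire solutions \cite{CFP,Ou}. Our $Q$ is the difference of the classical Schwarzian expressions $v_{zz}-\frac12v_z^2$ of two metrics. What appears to be new is that, with the additive constant in $P$ chosen suitably, the integral of $\Delta\ln P$ is exactly the covering inequality, singular term included.

\medskip

Section~\ref{sec:id} contains the identity. In Section~\ref{sec:ineq} we deduce \eqref{ineq}, and in Section~\ref{sec:eq} we treat equality. Section~\ref{sec:holes} gives the counterexample for domains with holes.

\section{An identity for smooth solutions}\label{sec:id}

Let $g(s)=1-e^{-s}$. We consider pairs $(v,\phi)$ such that
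\begin{equation}\label{log}
-\Delta\phi=e^vg(\phi),\quad \phi>0\quad\text{in }B,\qquad \phi=0\quad\text{on }\p B .
\end{equation}
The two conformal factors to keep in mind are $e^v$ and $e^{v-\phi}$. Set
$$
\sigma=-\Delta v-e^v,\qquad w=v-\frac\phi2 .
$$
Since $\Delta=4\p_z\p_{\bar z}$, we have
\begin{equation}\label{sys}
\phi_{z\bar z}=-\frac12e^w\sinh\frac\phi2,\qquad
-4w_{z\bar z}=e^w\cosh\frac\phi2+\sigma=\frac{e^v+e^{v-\phi}}2+\sigma .
\end{equation}
Define
$$
P=e^{-w}|\phi_z|^2+\cosh\frac\phi2-1,\qquad Q=\phi_{zz}-w_z\phi_z,\qquad X=e^{-w}\phi_{\bar z},
$$
and
$$
\theta=\frac{\cosh\frac\phi2-1}{P}\in[0,1],\qquad R=\frac{8\theta e^{-w}|Q|^2}{P}\ge0 .
$$

\begin{pro}\label{identity}
If $v,\phi\in C^\infty(\ov B)$ satisfy \eqref{log}, then
\begin{equation}\label{id}
\int_B\bigl(e^v+e^{v-\phi}\bigr)\,dx+2\int_B\theta\sigma\,dx=8\pi+\int_BR\,dx .
\end{equation}
\end{pro}

\begin{proof}
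By Hopf's lemma $\nabla\phi\ne0$ on $\p B$, so $P>0$ on $\ov B$. The definitions and the first equation in \eqref{sys} give
\begin{equation}\label{first}
X_{\bar z}=e^{-w}\ov Q,\qquad
P_z=QX+\phi_z\Bigl(e^{-w}\phi_{z\bar z}+\frac12\sinh\frac\phi2\Bigr)=QX .
\end{equation}
Using both equations in \eqref{sys},
$$
Q_{\bar z}=e^w\bigl(e^{-w}\phi_{z\bar z}\bigr)_z-w_{z\bar z}\phi_z
=-\Bigl(\frac14e^w\cosh\frac\phi2+w_{z\bar z}\Bigr)\phi_z=\frac\sigma4\,\phi_z .
$$
As $e^{-w}|\phi_z|^2=(1-\theta)P$, it follows that
$$
P_{z\bar z}=e^{-w}|Q|^2+\frac\sigma4(1-\theta)P,\qquad |P_z|^2=e^{-w}|Q|^2(1-\theta)P .
$$
Hence
\begin{equation}\label{lnP}
\Delta\ln P=\frac{4P_{z\bar z}}{P}-\frac{4|P_z|^2}{P^2}=\frac R2+(1-\theta)\sigma .
\end{equation}

Let $(r,\vartheta)$ be polar coordinates. On $\p B$ we have $\phi=\phi_\vartheta=\phi_{\vartheta\vartheta}=0$ and $\Delta\phi=0$, so $\phi_{rr}=-\phi_r$. Therefore
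\begin{equation}\label{bdry}
\p_r\ln P=-w_r+\frac{2\phi_{rr}}{\phi_r}=-w_r-2\quad\text{on }\p B .
\end{equation}
The divergence theorem and \eqref{sys} now yield
$$
\int_B\Delta\ln P\,dx=-4\pi-\int_B\Delta w\,dx=-4\pi+\int_B\Bigl(\frac{e^v+e^{v-\phi}}2+\sigma\Bigr)dx .
$$
Comparison with \eqref{lnP} gives \eqref{id}.
\end{proof}

\section{The singular Sphere Covering Inequality}\label{sec:ineq}

The next lemma turns a rough subsolution of \eqref{log} into smooth solutions. It is the standard monotone iteration for concave nonlinearities.

\begin{lem}\label{approx}
Let $W_n\in C^\infty(\ov B)$ be positive, with $W_n\to W$ in $L^q(B)$ and $W>0$ a.e. Suppose that $d\in W^{2,q}(B)$ satisfies
$$
-\Delta d\le Wg(d)\quad\text{in }B,\qquad d\le0\quad\text{on }\p B,\qquad \max d>0 .
$$
Then, along a subsequence, there are solutions $\phi_n\in C^\infty(\ov B)$ of \eqref{log} with $e^v=W_n$ which converge in $W^{2,q}(B)$ to a solution $\phi\ge d$ of \eqref{log} with $e^v=W$.
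\end{lem}

\begin{proof}
Let $G:L^q(B)\to W^{2,q}(B)$ be the inverse of $-\Delta$ with zero boundary values. Recall that $W^{2,q}(B)$ embeds compactly in $C(\ov B)$. On continuous functions $\psi\ge0$ consider the order-preserving maps
$$
T\psi=G[Wg(\psi)],\qquad T_n\psi=G[W_ng(\psi)] .
$$
Since $0\le g<1$ on $[0,\infty)$, the iterates $T_n^k(G[W_n])$ decrease to a fixed point $\phi_n$ of $T_n$, which is smooth on $\ov B$ by elliptic regularity. Any $\psi\ge0$ with $\psi\le T_n\psi$ lies below $G[W_n]$, hence below all the iterates, hence below $\phi_n$.

The $\phi_n$ are bounded in $W^{2,q}(B)$, so a subsequence converges uniformly to some $\phi$. Then $W_ng(\phi_n)\to Wg(\phi)$ in $L^q(B)$. Thus $\phi=T\phi$ and the convergence holds in $W^{2,q}(B)$.

It remains to bound $\phi$ from below. The maximum principle on $\{d>0\}$ gives $d_+\le Td_+$. Fix $t\in(0,1)$. By the strict concavity of $g$, the continuous function $\gamma=T(td_+)-tTd_+$ is positive in $B$. For all small $\delta>0$ we therefore have $\gamma\ge\delta G[W]$ on the compact set $\{G[W]\ge\frac12\}\subset B$, and so $\gamma-\delta G[W]\ge-\delta/2$ in all of $B$. Put $\psi=(td_+-\delta)_+$. As $g$ is $1$-Lipschitz on $[0,\infty)$,
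$$
T\psi\ge T(td_+)-\delta G[W]=tTd_++\gamma-\delta G[W]\ge td_+-\frac\delta2 .
$$
Now $T_n\psi\ge0$ and $T_n\psi\to T\psi$ uniformly. So for large $n$ we have $T_n\psi\ge\psi$, whence $\phi_n\ge\psi$. Letting $n\to\infty$, then $\delta\to0$, then $t\to1$, we get $\phi\ge d_+$. In particular $\phi$, and $\phi_n$ for large $n$, are nonzero nonnegative superharmonic functions, so they are positive in $B$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{main}]
We have $u_2=u_1$ on $\p\wt\omega\subseteq\p\omega$, so $u_2-u_1$ attains a positive maximum in $\wt\omega$. Choose a conformal map $\Phi$ of $B$ onto $\wt\omega$ which sends $0$ to a maximum point. Since $\wt\omega$ is smooth, $\Phi$ extends to a smooth diffeomorphism of the closures. Set
$$
v_i=(H+u_i)\circ\Phi+\ln|\Phi'|^2,\qquad d=v_2-v_1=(u_2-u_1)\circ\Phi,\qquad W=e^{v_2},
$$
and let $\nu_\pm$ be the pull-backs of the measures $\mu_\pm$, so that $\nu_+(B)=4\pi\alpha$. By \eqref{eq} and $f_2\ge f_1$, we have $W\in L^q(B)$ and
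\begin{equation}\label{data}
-\Delta v_2-W\le\nu_+-\nu_-,\qquad -\Delta d\le Wg(d),
\end{equation}
with equality in either relation exactly when $f_1=f_2$ in $\wt\omega$. Since $\Delta v_2$ is a measure, $v_2\in W^{1,p}_{\rm loc}(B)$ for all $p<2$.

Let $\eps_n\downarrow0$, and let $\eta_n\ge0$ be a standard mollifier supported in $B_{\eps_n/2}$. For a distribution $F$ in $B$ put $S_nF(z)=(F*\eta_n)((1-\eps_n)z)$, which is smooth on $\ov B$. Define
$$
\hat v_n=S_nv_2,\qquad W_n=e^{\hat v_n},\qquad \sigma_n=-\Delta\hat v_n-W_n .
$$
Along a subsequence, $\hat v_n\to v_2$ and $\nabla\hat v_n\to\nabla v_2$ a.e. Jensen's inequality gives $W_n\le S_nW$, and $S_nW\to W$ in $L^q(B)$. Hence $W_n\to W$ in $L^q(B)$ by generalized dominated convergence. Moreover, \eqref{data} gives $\sigma_n\le(S_nW-W_n)+(1-\eps_n)^2S_n\nu_+$, so that
\begin{equation}\label{sigma}
\int_B(\sigma_n)_+\,dx\le\nu_+(B)+o(1)=4\pi\alpha+o(1).
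\end{equation}

Take $\phi_n\to\phi\ge d$ from Lemma~\ref{approx}. We may assume that the first and second derivatives of $\phi_n$ converge a.e. Apply \eqref{id} to $(\hat v_n,\phi_n)$, and use $0\le\theta\le1$, \eqref{sigma} and Fatou's lemma. We obtain
\begin{equation}\label{final}
\int_{\wt\omega}\bigl(he^{u_1}+he^{u_2}\bigr)dx=\int_BW(1+e^{-d})\,dx\ge\int_BW(1+e^{-\phi})\,dx\ge8\pi(1-\alpha)+\int_BR\,dx,
\end{equation}
where $R\ge0$ is defined a.e.\ from the pair $(v_2,\phi)$. This proves \eqref{ineq}.
\end{proof}

\section{The equality case}\label{sec:eq}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Suppose first that $\omega=\wt\omega$ and that \eqref{model} holds. The condition $u_1=u_2$ on $\p\omega$ forces $\lambda_1\lambda_2=8$. The two masses are then
$$
8\pi(1-\alpha)\frac{\lambda_i^2}{8+\lambda_i^2}=8\pi(1-\alpha)\frac{\lambda_i}{\lambda_1+\lambda_2},\qquad i=1,2,
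$$
and their sum is $8\pi(1-\alpha)$.

Conversely, assume equality in \eqref{ineq}, and use the notation of Section~\ref{sec:id} for the pair $(v_2,\phi)$. By \eqref{final}, $\phi=d$ and $R=0$ a.e. Thus $u_2>u_1$ in $\wt\omega$, which implies $\omega=\wt\omega$. Also $-\Delta d=Wg(d)$, so $f_1=f_2$ in $\omega$ and \eqref{sys} holds with $\sigma=\nu_+-\nu_-$. Finally, $\phi>0$ and $R=0$ give $Q=0$ a.e.

\medskip
\noindent{\bf Step 1: a function of $\phi$ is harmonic.}
The Sobolev functions $w$, $\phi$ and $\nabla\phi$ are locally absolutely continuous on almost every horizontal and vertical line. So is $P$, and \eqref{first} holds a.e. Since $Q=0$, Fubini's theorem shows that $P$ is a.e.\ equal to a positive constant. Write $P+1=\frac12(A+A^{-1})$ with $A>1$, and let $y=e^{\phi/2}$. Then, a.e.,
\begin{equation}\label{N}
e^{-w}|\phi_z|^2=N,\qquad\text{where }\ N=\frac{A+A^{-1}}2-\cosh\frac\phi2=\frac{(A-y)(Ay-1)}{2Ay}.
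\end{equation}
By continuity, $1\le y\le A$ on $\ov B$. On the set $\{y<A\}$, which is a neighbourhood of $\p B$ in $\ov B$, define
$$
\xi=\Psi(\phi)=\ln\frac{Ay-1}{A-y}.
$$
We have $\Psi'=(A^2-1)/(4AN)$, so \eqref{sys} and \eqref{N} give
$$
\xi_{z\bar z}=\Psi'(\phi)\Bigl(\phi_{z\bar z}+\frac{\sinh\frac\phi2}{2N}|\phi_z|^2\Bigr)=0 .
$$
Thus $\xi$ is harmonic and positive in $B\cap\{y<A\}$, and it vanishes on $\p B$. By the maximum principle this set is not all of $B$. As $\phi=d$ is maximal at the origin, $y(0)=A$ and $N(0)=0$.

\medskip
\noindent{\bf Step 2: $\nu_-=0$.}
By reflection and Hopf's lemma, $\xi$ is smooth up to $\p B$ and $\xi_r<0$ there. Hence $\phi$ and $w=\ln(|\phi_z|^2/N)$ are smooth near $\p B$, up to the boundary. The computation \eqref{bdry} therefore applies, and it gives $w_r=-2$ on $\p B$ because $P$ is constant. So the measure $-\Delta w$ has total mass $4\pi$, that is,
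$$
\frac12\int_B(e^{v_1}+e^{v_2})\,dx+4\pi\alpha-\nu_-(B)=4\pi .
$$
Equality in \eqref{ineq} now forces $\nu_-=0$. In particular $w$ is superharmonic, and $e^{-w}$ is locally bounded in $B$.

\medskip
\noindent{\bf Step 3: $\phi$ is radial.}
We have $\nabla w\in L^p_{\rm loc}$ for all $p<2$, and $\nabla\phi\in W^{1,q}\subset L^s$ for some $s>2$. Hence $X=e^{-w}\phi_{\bar z}\in W^{1,1}_{\rm loc}(B)$, and $X$ is holomorphic by \eqref{first} and Weyl's lemma. From $|X|^2=e^{-w}N$ we get $X(0)=0$. Thus $X/z$ is holomorphic in $B$ and continuous on $\ov B$. On $\p B$ it equals $\frac12e^{-w}\phi_r$, which is real. So $X/z$ is a real constant, and $\phi_\vartheta=2e^w\operatorname{Im}(\bar zX)=0$ a.e.

\medskip
\noindent{\bf Step 4: conclusion.}
On the outer component $\{r_0<|z|\le1\}$ of $\{y<A\}$, the radial harmonic function $\xi$ equals $-2\beta\ln|z|$ for some $\beta>0$. Since $\xi\to\infty$ as $|z|\downarrow r_0$, we have $r_0=0$. Solving for $y$ gives $y=(A+|z|^{2\beta})/(1+A|z|^{2\beta})$, that is,
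$$
\phi=U_{\lambda_2,1-\beta}-U_{\lambda_1,1-\beta},\qquad\lambda_1^2=8/A,\quad\lambda_2^2=8A .
$$
Consequently
$$
e^{v_2}=\frac{-\Delta\phi}{g(\phi)}=|z|^{2\beta-2}e^{U_{\lambda_2,1-\beta}},\qquad
e^{v_1}=e^{v_2-\phi}=|z|^{2\beta-2}e^{U_{\lambda_1,1-\beta}} .
$$
Then $\nu_+=-\Delta v_2-e^{v_2}=4\pi(1-\beta)\delta_0$. Hence $1-\beta=\alpha$, and \eqref{model} follows.
\end{proof}

\section{Domains with holes}\label{sec:holes}

We now justify Remark~\ref{holes}. Singular radial solutions on annuli are known to violate Bol's inequality \cite{BL}. The point here is that two of them can be continued across the hole while keeping $f_2\ge f_1\ge0$.

\begin{pro}
For every $a>0$ there are a disk $\Omega$, an annulus $\omega\Subset\Omega$ and functions $u_1,u_2\in C^2(\ov\Omega)$ such that $f_i=\Delta u_i+e^{u_i}$ satisfy $f_2\ge f_1\ge0$ in $\Omega$, and
$$
u_2>u_1\ \text{ in }\omega,\qquad u_2=u_1\ \text{ on }\p\omega,\qquad\int_\omega(e^{u_1}+e^{u_2})\,dx<24\pi a .
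$$
\end{pro}

Here $h\equiv1$ and $\mu_+=0$. So for $a\le\frac13$ the inequality \eqref{ineq} fails if $\wt\omega$ is replaced by $\omega$.

\begin{proof}
For $b>0$ define $V_b$ on $\R^2\setminus\{0\}$ by
$$
e^{V_b}=\frac{2b^2}{|x|^2\cosh^2(b\ln|x|)} .
$$
Then $\Delta V_b+e^{V_b}=0$ and $\int e^{V_b}\,dx=8\pi b$. We have $V_{2a}>V_a$ exactly when $\cosh(a\ln|x|)<(1+\sqrt3)/2$. This set is an annulus $\omega=\{\rho<|x|<1/\rho\}$, and $V_{2a}=V_a$ on its boundary.

Let $\Omega=B_{2/\rho}$. Choose $\hat u_1,\hat u_2\in C^\infty(\R^2)$ equal to $V_a,V_{2a}$, respectively, for $|x|\ge\rho/2$, and set
$$
u_i=\hat u_i+M_i\zeta,\qquad\zeta=(\rho^2-|x|^2)_+^3,\qquad M_i>0 .
$$
Since $\zeta=0$ on $\ov\omega$, only $f_2\ge f_1\ge0$ remains to be checked. Note that $\Delta\zeta=12(\rho^2-|x|^2)_+(3|x|^2-\rho^2)$.

For $|x|\ge\rho/\sqrt3$ we have $\Delta\zeta\ge0$ and
$$
f_i=M_i\Delta\zeta+e^{\hat u_i}\bigl(e^{M_i\zeta}-1\bigr)\ge0 .
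$$
By convexity, $f_2\ge f_1$ there as soon as $M_2/M_1\ge\max\{1,\max_{\ov\Omega}e^{\hat u_1-\hat u_2}\}$. For $|x|\le\rho/\sqrt3$ the function $\zeta$ has a positive lower bound, so $f_i\to+\infty$ uniformly there as $M_i\to\infty$. It suffices to take first $M_1$ and then $M_2$ large.
\end{proof}

\end{document}
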